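# The Meta-Theory of λδ by a Decreasing Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main results on Guidi's formal system λδ: confluence, subject reduction and strong normalization, together with correctness and uniqueness of types and decidability of type inference. Strong normalization follows from six equations that assign to each typed term a positive integer, which every reduction step decreases. The proof uses no reducibility candidates and no preorders on environments. It applies to the original calculus, for every sort hierarchy and in environments that need not be well formed.

## 1. Introduction

Our goal is a proof of the meta-theory of λδ [Guidi 2009] that can be read in full and checked by hand.

Section 1.1 discusses the existing proofs and the ideas we borrow, and Section 1.2 states the result. The definitions are collected in Section 2 and the theorems in Section 3. Section 4 has some closing remarks. Appendix A checks that our sequential presentation of reduction agrees with the original parallel one.

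### 1.1 Background and Motivations

In λδ an abstraction is typed by an abstraction, and a β-step creates an abbreviation instead of performing a substitution. Further steps unfold, move or discard the abbreviation. These steps account for much of the length of the known proofs.

- **The original proof.** Guidi [2009] obtains confluence from a parallel reduction with ten rules and a non-deterministic substitution. Subject reduction uses substitution and reduction in environments, and a preorder on environments. Strong normalization uses arities modulo level equality, reducibility candidates quantified over extensions of the environment, and two more preorders. The candidates must be proved closed under several kinds of head expansion, below an arbitrary list of arguments.

- **The later proofs.** Guidi [2014] simplifies the arities and moves to Tait-style candidates, retaining several refinement relations on environments. Such relations also underlie [Guidi 2019]. These works treat revised calculi, for which they prove the stronger "big tree" theorem.

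We use instead the method of Gandy [1980], which interprets terms as monotone functionals over the natural numbers; see also [de Vrijer 1987]. The following ideas come from earlier work.

- **Functionals.** The closest argument is that of Guerrini [2017] for linear β-reduction in the simply typed λ-calculus. He adds 1 at each variable occurrence, as we do, and suggests that the idea may extend to explicit substitutions. Weakly monotone functionals appear in [van de Pol 1996]. Charging for an argument at the application, so that weak monotonicity suffices, appears in [Fuhs and Kop 2012] and [Barrett et al. 2023]. Van de Pol and Schwichtenberg [1995] treat permutative conversions by functionals.

- **Arities.** Our arities are essentially the norms of Nederpelt [1973] and the atomic arities of [Guidi 2014].

- **Confluence.** We eliminate abbreviations, as Severi and Poll [1993] do for pure type systems with definitions. We then use Takahashi's [1995] form of the Tait–Martin-Löf argument.

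Our contribution is an interpretation that handles all five reduction schemes of λδ at once, and the resulting short development. No result of the works above is assumed.

### 1.2 Outline

With the notation of Section 2, we prove the following.

**Main Theorem.** *For every sort hierarchy parameter and every environment $E$:*

1. *reduction in $E$ is confluent on all terms* (Theorem 2(3));
2. *if $E\vdash T:U$, then $T$ is strongly normalizing in $E$* (Theorem 4(2));
3. *if $E\vdash T:U$ and $E\vdash T\to^*T'$, then $E\vdash T':U$* (Theorem 6);
4. *types are typable and unique up to conversion, and type inference is decidable* (Theorems 5 and 7).

**Strong normalization.** This is the main simplification. We interpret the β-redex and its reductum through the same valuation of the same body. Hence neither arities nor values need a substitution lemma, and each reduction scheme becomes a one-line inequality. One induction shows both that a step preserves the arity and that it lowers the value. It replaces the candidates, their closure properties, their two preorders, and the separate subject reduction theorem for arities. A factor 2 in the clause for application makes the swap scheme decreasing too, so no secondary measure is needed.

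**Confluence.** Four of the five schemes become equalities when abbreviations and annotations are eliminated. Only ordinary β-reduction remains.

**Subject reduction.** One replacement lemma does the work of the three substitution lemmas, of reduction on environments, and of the remaining preorder.

## 2. The Description of the Calculus

Sections 2.1–2.3 recall λδ. Sections 2.4 and 2.5 define our two tools.

### 2.1 The Language

**Definition 1 (terms and environments).** Items and terms are given by
$$I ::= \lambda x{:}V \mid \delta x{\leftarrow}V \mid (V) \mid \langle V\rangle, \qquad\qquad T,U,V,W ::= *_h \mid x \mid I.T,$$
where $h\in\mathbb N$. The four forms of $I.T$ are abstraction, abbreviation, application of $T$ to $V$, and annotation of $T$ with $V$. We call $V$ the *argument* and $T$ the *body*. The first two items are *binders*, and bind $x$ in the body.

An *environment* is a finite list of binders with distinct names, in which no name is free in the argument of its own binder or of an earlier one. We write $E.I$ for $E$ extended with $I$, and put $E.I=E$ if $I$ is not a binder. We write $E\subseteq F$ if $E$ is a subsequence of $F$.

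The entries of an environment need not be closed or typable. The environments of [Guidi 2009] also have a final sort and may contain non-binding items. No reduction or typing rule for terms consults these, so we omit them.

We follow the usual variable convention: whenever we pass under a binder, its name is fresh. Ordinary substitution is written $T[x:=V]$. The *size* of a pair $(E,T)$ is the size of $T$ plus the sizes of the arguments in $E$.

### 2.2 Reduction and Conversion

**Definition 2 (reduction).** The relation $E\vdash T\to T'$ is generated by five schemes
$$\begin{array}{llll}
(\beta)&(V).\lambda x{:}W.T&\to\ \delta x{\leftarrow}V.T\\
(\delta)&x&\to\ V&\text{if }\delta x{\leftarrow}V\text{ is in }E\\
(\zeta)&\delta x{\leftarrow}V.T&\to\ T&\text{if }x\notin \mathrm{FV}(T)\\
(\tau)&\langle V\rangle.T&\to\ T\\
(\upsilon)&(V).\delta x{\leftarrow}W.T&\to\ \delta x{\leftarrow}W.(V).T&\text{where }x\notin\mathrm{FV}(V)
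\end{array}$$
and two closure rules.

- (argument) If $E\vdash V\to V'$, then $E\vdash I.T\to I'.T$, where $I'$ is $I$ with its argument $V$ replaced by $V'$.
- (body) If $E.I\vdash T\to T'$, then $E\vdash I.T\to I.T'$.

Its reflexive and transitive closure is $\to^*$. The equivalence it generates is *conversion*, written $\approx$.

The closure rules also hold for $\to^*$ and $\approx$, and all three relations persist from $E$ to any $F\supseteq E$. We use these facts silently. Expanding the occurrences of $x$ one at a time, and then applying ζ, gives
$$E.\delta x{\leftarrow}V\vdash T\to^*T[x:=V],\qquad E\vdash\delta x{\leftarrow}V.T\to^*T[x:=V].\tag{1}$$

### 2.3 Native Type Assignment

**Definition 3 (types).** Fix a sort hierarchy parameter, that is, a function $g:\mathbb N\to\mathbb N$ with $h<g(h)$ for all $h$. The judgement $E\vdash T:U$ has the following rules.

$$\frac{}{E\vdash *_h:*_{g(h)}}\,\text{sort}\qquad
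\frac{C\vdash V:W}{C.\delta x{\leftarrow}V.D\vdash x:W}\,\text{def}\qquad
\frac{C\vdash W:V}{C.\lambda x{:}W.D\vdash x:W}\,\text{decl}$$

$$\frac{E\vdash V:W\quad E.\delta x{\leftarrow}V\vdash T:U}{E\vdash\delta x{\leftarrow}V.T:\delta x{\leftarrow}V.U}\,\text{abbr}\qquad
\frac{E\vdash W:V\quad E.\lambda x{:}W\vdash T:U}{E\vdash\lambda x{:}W.T:\lambda x{:}W.U}\,\text{abst}$$

$$\frac{E\vdash V:W\quad E\vdash T:\lambda x{:}W.U}{E\vdash(V).T:(V).\lambda x{:}W.U}\,\text{appl}\qquad
\frac{E\vdash T:W\quad E\vdash W:V}{E\vdash\langle W\rangle.T:\langle V\rangle.W}\,\text{cast}$$

$$\frac{E\vdash U_2:W\quad E\vdash T:U_1\quad E\vdash U_1\approx U_2}{E\vdash T:U_2}\,\text{conv}$$

### 2.4 Unfolding

A term is *pure* if it contains no abbreviation and no annotation.

**Definition 4 (unfolding).** The pure term $T^E$ is defined by recursion on the size of $(E,T)$. Put $x^E=V^C$ if $E=C.\delta x{\leftarrow}V.D$. Other variables and sorts are unchanged, and
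$$\begin{aligned}
(\lambda x{:}V.T)^E&=\lambda x{:}V^E.T^E,&\qquad((V).T)^E&=(V^E).T^E,\\
(\delta x{\leftarrow}V.T)^E&=T^E[x:=V^E],&(\langle V\rangle.T)^E&=T^E.
\end{aligned}$$

**Definition 5 (parallel β-reduction).** On pure terms, $\Rrightarrow$ is the least reflexive relation such that $M\Rrightarrow M'$ and $N\Rrightarrow N'$ imply
$$\lambda x{:}N.M\Rrightarrow\lambda x{:}N'.M',\qquad (N).M\Rrightarrow(N').M',\qquad (N).\lambda x{:}W.M\Rrightarrow M'[x:=N'].$$

### 2.5 Arity and Weight Assignment

**Definition 6 (arities and values).** Arities are given by $A,B::=o\mid A\to B$. Let $\mathcal D_o$ be the positive integers with their usual order. Let $\mathcal D_{A\to B}$ be the set of monotone maps from $\mathcal D_A$ to $\mathcal D_B$, ordered pointwise. Here "monotone" means non-decreasing.

A *value* $a\in\mathcal D_A$, for $A=A_1\to\dots\to A_n\to o$, is thus an integer-valued function of $n$ arguments. We define $2a$, $a+k$ for $k\in\mathbb N$, and $a>b$ pointwise. In particular, $a>b$ requires strict inequality at every $n$-tuple of arguments.

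Each $\mathcal D_A$ contains the constant function $1$. The *weight* of $a$ is the positive integer
$$|a|=a(1)\cdots(1).$$

Notice that $a\ge b$ implies $|a|\ge|b|$, and that $a>b$ implies $|a|>|b|$.

**Definition 7 (interpretation).** Let $\Gamma$ be a finite partial map from variables to arities. A *$\Gamma$-valuation* $\rho$ assigns an element of $\mathcal D_{\Gamma(x)}$ to each $x$ in the domain of $\Gamma$. The table defines the arity of a term under $\Gamma$, which may be undefined. When the arity is defined, the table also gives the value $[\![\cdot]\!]\rho$ of the term.

In the last four rows $V$ must have an arity $A$, and $v=[\![V]\!]\rho$. We abbreviate $t=[\![T]\!]\rho$ and $t_a=[\![T]\!]\rho[x:=a]$.

$$\begin{array}{l|l|l|l}
\text{term}&\text{condition}&\text{arity}&\text{value}\\ \hline
*_h&&o&1\\
x&\Gamma(x)\text{ is defined}&\Gamma(x)&\rho(x)+1\\
\lambda x{:}V.T&T\text{ has arity }B\text{ under }\Gamma[x:=A]&A\to B&(a\mapsto t_a)+|v|\\
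\delta x{\leftarrow}V.T&T\text{ has arity }B\text{ under }\Gamma[x:=A]&B&t_v+|v|\\
(V).T&T\text{ has arity }A\to B\text{ under }\Gamma&B&2\,t(v)+|v|\\
\langle V\rangle.T&T\text{ has arity }B\text{ under }\Gamma&B&t+|v|
\end{array}$$

Theorem 3(1) shows that each value lies in the right set. A term has an arity only if $\Gamma$ is defined on all its free variables, and its arity and value depend only on those variables. In particular, both are preserved when $\Gamma$ and $\rho$ are extended.

**Definition 8 (interpretation in an environment).** A $\Gamma$-valuation $\rho$ *respects* $E$ if, for each $\delta x{\leftarrow}V$ in $E$ with $\Gamma(x)$ defined, $V$ has arity $\Gamma(x)$ and value $\rho(x)$.

We build $\Gamma_E$ and $\rho_E$ by reading $E$ from left to right, starting from the empty maps. At a binder of $x$, of either kind, we give $x$ the arity and value of its argument under the maps built so far. If the argument has no arity, we leave $x$ unassigned. By construction $\rho_E$ respects $E$.

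If $T$ has an arity under $\Gamma_E$, its *weight in $E$* is
$$w_E(T)=\big|[\![T]\!]\rho_E\big|.$$

## 3. The Theory of the Calculus

We prove confluence in Section 3.1, strong normalization in Section 3.2, and the remaining properties of types in Section 3.3.

### 3.1 Results on Reduction and Conversion

**Theorem 1 (properties of parallel β-reduction).**

1. (substitution) *If $M\Rrightarrow M'$ and $N\Rrightarrow N'$, then $M[x:=N]\Rrightarrow M'[x:=N']$.*
2. (diamond property) *For each pure $M$ there is $M^\bullet$ such that $M\Rrightarrow M'$ implies $M'\Rrightarrow M^\bullet$.*
3. (simulation) *If $M\Rrightarrow M'$, then $E\vdash M\to^*M'$ for every $E$.*

*Proof.* Clause (1) is an induction on $M$. When a redex is contracted at the root, we use the identity
$$P[y:=Q][x:=N']=P[x:=N'][y:=Q[x:=N']]\qquad(y\text{ fresh}).\tag{2}$$

For Clause (2), put $((N).\lambda x{:}W.P)^\bullet=P^\bullet[x:=N^\bullet]$. In all other cases let $\bullet$ commute with the constructor, fixing sorts and variables. We argue by induction on $M$. If $M=(N).\lambda x{:}W.P$, then $M'$ is either $(N').\lambda x{:}W'.P'$ or $P'[x:=N']$, where $N\Rrightarrow N'$ and $P\Rrightarrow P'$. By induction $N'\Rrightarrow N^\bullet$ and $P'\Rrightarrow P^\bullet$. We conclude by the third rule of Definition 5 or by Clause (1), respectively. For any other $M$, reflexivity or one of the first two rules applies.

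Clause (3) is an induction on the derivation. The third rule is simulated by reducing the components and then using β and (1). ∎

**Theorem 2 (unfolding and confluence).**

1. (a term reduces to its unfolding) *$E\vdash T\to^*T^E$.*
2. (projection) *If $E\vdash T\to T'$, then $T^E\Rrightarrow T'^E$.*
3. (Church–Rosser property) *If $E\vdash T_1\approx T_2$, then $T_1$ and $T_2$ have a common reduct in $E$.*
4. (abstractions) *Every reduct of $\lambda x{:}W.U$ has the form $\lambda x{:}W'.U'$ with $W\to^*W'$. Hence convertible abstractions have convertible arguments.*

*Proof.* Clause (1) is an induction on the size of $(E,T)$. For a defined variable we have $x\to V\to^*V^C$. For a compound term we reduce the argument and the body by induction. We then remove a leading annotation by τ, or a leading abbreviation by (1).

For Clause (2), observe that a variable free in $T^E$ is free in $T$ or in an argument of $E$. An induction on $T$, using (2) for abbreviations, then gives
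$$T^{E.\lambda x:V}=T^E,\qquad T^{E.\delta x\leftarrow V}=T^E[x:=V^E].\tag{3}$$
We now argue by induction on the step.

- A β-step unfolds to an instance of the third rule of Definition 5.
- For δ, let $E=C.\delta x{\leftarrow}V.D$. Neither $x$ nor a name of $D$ is free in $V$, so (3) gives $V^E=V^C=x^E$.
- For ζ, τ and υ the two sides have the same unfolding. For ζ this uses $x\notin\mathrm{FV}(T^E)$, and for υ it uses $x\notin\mathrm{FV}(V^E)$.
- A body step follows from the induction hypothesis, using (3) under a binder.
- An argument step follows from the induction hypothesis, using Theorem 1(1) for an abbreviation.

For Clause (3), projection shows that $T_1^E$ and $T_2^E$ are connected by $\Rrightarrow$-steps taken in either direction. By the diamond property they have a common $\Rrightarrow^*$-reduct $N$. Clause (1) and Theorem 1(3) give $E\vdash T_i\to^*T_i^E\to^*N$.

The first part of Clause (4) holds because no scheme applies at the root of an abstraction. The second part follows by Clause (3). ∎

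### 3.2 Results on the Weight Assignment

**Theorem 3 (main properties of values).** *Let $T$ have arity $A$ under $\Gamma$.*

1. (monotonicity) *The map $\rho\mapsto[\![T]\!]\rho$ is a monotone map from the $\Gamma$-valuations, ordered pointwise, to $\mathcal D_A$.*
2. (decrease) *If the $\Gamma$-valuation $\rho$ respects $E$ and $E\vdash T\to T'$, then $T'$ has arity $A$ under $\Gamma$ and $[\![T]\!]\rho>[\![T']\!]\rho$.*

*Proof.* Clause (1) is an induction on $T$. For a binder, the induction hypothesis says that $t_a$ is monotone in $a$ and $\rho$ jointly. So $a\mapsto t_a$ is a value and depends monotonically on $\rho$. The remaining operations in the table are application, weight, doubling and addition, and all of them are monotone.

Clause (2) is an induction on the step, for all $\Gamma$, $A$ and $\rho$. We use the letters of Definition 2, and write $v$ and $w$ for the values of $V$ and $W$.

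*The five schemes.* If a β-redex has an arity, then $V$ and $W$ have the same arity. So the body is read under the same extension of $\Gamma$ on both sides, and the arity is preserved. For δ the arity is preserved because $\rho$ respects $E$. For τ this is immediate. For ζ and υ it follows from $x\notin\mathrm{FV}(T)$ and $x\notin\mathrm{FV}(V)$, respectively. The same observations give the values:

$$\begin{array}{c|lcl}
&\text{redex}&&\text{reductum}\\ \hline
\beta&2\,(t_v+|w|)+|v|&>&t_v+|v|\\
\delta&v+1&>&v\\
\zeta&t+|v|&>&t\\
\tau&t+|v|&>&t\\
\upsilon&2\,(t_w(v)+|w|)+|v|&>&2\,t_w(v)+|v|+|w|
\end{array}$$

The inequalities hold because weights are positive.

*An argument step.* By induction $V'$ has the arity of $V$ and a value $v'<v$. So the arity of the whole term is unchanged. Its value has the form $f(v)+|v|$, where $f$ is constant for an abstraction or an annotation, $f(v)=t_v$ for an abbreviation, and $f(v)=2t(v)$ for an application. By Clause (1), $f$ is monotone. Hence $f(v)+|v|>f(v')+|v'|$.

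*A body step.* For an application or an annotation, apply the induction hypothesis with $\rho$. For $\lambda x{:}V.T$, apply it with $\rho[x:=a]$ for every $a$ of the arity of $V$; each of these valuations respects $E.\lambda x{:}V$. For $\delta x{\leftarrow}V.T$, apply it with $\rho[x:=v]$, which respects $E.\delta x{\leftarrow}V$. In each case the body keeps its arity, and every value of the body used in the table strictly decreases. So does the value of the whole term. ∎

**Theorem 4 (strong normalization).**

1. (typed terms have an arity) *If $E\vdash T:U$, then $T$ and $U$ have arities under $\Gamma_E$, and these are equal.*
2. (bound on reductions) *If $T$ has an arity under $\Gamma_E$, in particular if $T$ is typable in $E$, then every reduction sequence from $T$ in $E$ has fewer than $w_E(T)$ steps.*

*Proof.* Clause (1) is an induction on the derivation, with the letters of Definition 3.

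- (sort) Both terms have arity $o$.
- (def, decl) By induction $V$ and $W$ have a common arity $A$ under $\Gamma_C$. Then $\Gamma_E(x)=A$, and $W$ keeps its arity because $\Gamma_E$ extends $\Gamma_C$.
- (abbr, abst) The argument of the binder $I$ has some arity $A$, so $\Gamma_{E.I}=\Gamma_E[x:=A]$. Under this map $T$ and $U$ have a common arity. Hence so do $I.T$ and $I.U$ under $\Gamma_E$.
- (appl) The terms $V$ and $W$ have a common arity $A$. The common arity of $T$ and $\lambda x{:}W.U$ is therefore of the form $A\to B$. Both applications have arity $B$.
- (cast) The terms $T$, $W$ and $V$ have a common arity, which is also that of both annotated terms.
- (conv) By induction $T$ and $U_1$ have a common arity, and $U_2$ has an arity. By Theorem 2(3), $U_1$ and $U_2$ have a common reduct. By Theorem 3(2), applied with $\rho_E$, this reduct has the arity of each.

For Clause (2), apply Theorem 3(2) with $\rho_E$. Each step preserves the arity and strictly decreases the positive integer $w_E$. ∎

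### 3.3 Results on the Native Type Assignment

Every derivation of $E\vdash T:U$ ends with the one rule other than conv that fits $T$ in $E$, followed by some uses of conv. So the premises of that rule hold, and the type it assigns is convertible to $U$. We call this observation *generation*.

**Theorem 5 (main properties of types).**

1. (scope and thinning) *If $E\vdash T:U$, then $E$ binds the free variables of $T$ and $U$, and $F\vdash T:U$ for every $F\supseteq E$.*
2. (correctness) *If $E\vdash T:U$, then $U$ is typable in $E$.*
3. (uniqueness) *If $E\vdash T:U_1$ and $E\vdash T:U_2$, then $E\vdash U_1\approx U_2$.*
4. (replacement) *Let $I$ be a binder of $x$. Let $F$ be either $E$ or $E.J$, where $J$ is a binder of $x$. Let $S$ be a term such that*
   - (a) *$F\vdash S:W$ whenever def or decl yields $E.I\vdash x:W$;*
   - (b) *$F\vdash S\approx V$ if $I$ is $\delta x{\leftarrow}V$.*

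   *Then $E.I\vdash T:U$ implies $F\vdash T[x:=S]:U[x:=S]$.*

*Proof.* Clause (1) is a direct induction on the derivation. For def and decl, note that the part of $E$ before a binder is a subsequence of the part of $F$ before that binder.

Clause (2) is also an induction on the derivation. The cases sort and conv are immediate. For def we thin the induction hypothesis, and for decl we thin the premise. For abbr, abst and cast we reapply the rule, using the induction hypothesis for the second premise. For appl, the term $\lambda x{:}W.U$ is typable by induction. By generation it has a type $\lambda x{:}W.U'$, so appl types $(V).\lambda x{:}W.U$.

Clause (3) is an induction on the first derivation. The case conv follows by transitivity. Otherwise, by generation, we may assume that the second derivation ends with the same rule. For sort and decl the two types coincide, and for cast both reduce to the annotation $W$. For def we use the induction hypothesis for the premise. For abbr, abst and appl we use it for the premise that types the body.

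For Clause (4), write a prime for the substitution $[x:=S]$, and let $C$ be any list of further binders with fresh names. The substitution sends a step in $E.I.C$ to a step in $F.C'$, unless the step expands $x$ to $V$. In that case it yields a conversion, by (b) and because $V'=V$. So the substitution preserves conversion.

We now show, by induction on the derivation and for all $C$, that
$$E.I.C\vdash T:U\quad\text{implies}\quad F.C'\vdash T':U'.$$
For def and decl there are three cases.

- If the variable is bound in $E$, the same rule applies with the same premise. The type does not contain $x$, by Clause (1).
- If the variable is $x$, we use (a) and thinning. Again the type does not contain $x$.
- If the variable is bound in $C$, we apply the induction hypothesis to the premise and reapply the rule.

Every other rule is reapplied to the induction hypotheses, using the preservation of conversion for conv. ∎

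**Theorem 6 (subject reduction).** *If $E\vdash T:U$ and $E\vdash T\to^*T'$, then $E\vdash T':U$.*

*Proof.* It suffices to treat one step. We argue by induction on that step, for all $U$. Since $U$ is typable, it is enough to give $T'$ some type convertible to $U$. By generation we may therefore assume that the typing of $T$ does not end with conv.

*Case δ.* Thin the premise of def.

*Case τ.* Here $T=\langle W\rangle.T'$ with $E\vdash T':W$, and $U=\langle V\rangle.W\to W$.

*Case ζ.* Here $T=\delta x{\leftarrow}V.T'$ and $U=\delta x{\leftarrow}V.U_1$, with $E.\delta x{\leftarrow}V\vdash T':U_1$. Replacement with $F=E$ and $S=V$ gives $E\vdash T':U_1[x:=V]$. This type is a reduct of $U$ by (1).

*Case β.* Here $T=(V).\lambda x{:}W.T_1$ and $U=(V).Q$, where $Q=\lambda x{:}W_0.U_0$ is a type of $\lambda x{:}W.T_1$ and $E\vdash V:W_0$. By generation $W$ is typable, and for some $U_1$,
$$E.\lambda x{:}W\vdash T_1:U_1,\qquad E\vdash\lambda x{:}W.U_1\approx Q.$$
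Theorem 2(4) gives $W\approx W_0$, so $E\vdash V:W$. Replacement with $F=E.\delta x{\leftarrow}V$ and $S=x$ gives $F\vdash T_1:U_1$. By abbr, $T'$ has the type $\delta x{\leftarrow}V.U_1$. This is a reduct of $(V).\lambda x{:}W.U_1$, which is convertible to $U$.

*Case υ.* Here $T=(V).\delta x{\leftarrow}W.T_1$ and $U=(V).Q$, where $Q=\lambda y{:}W_0.U_0$ is a type of $\delta x{\leftarrow}W.T_1$ and $E\vdash V:W_0$. Put $F=E.\delta x{\leftarrow}W$. By generation $W$ is typable, and for some $U_1$,
$$F\vdash T_1:U_1,\qquad E\vdash\delta x{\leftarrow}W.U_1\approx Q.$$
By (1), $F\vdash U_1\approx U_1[x:=W]\approx Q$. By correctness and thinning, $Q$ is typable in $F$. Hence $F\vdash T_1:Q$, and so $F\vdash(V).T_1:U$. By abbr, $T'$ has the type $\delta x{\leftarrow}W.U$, which reduces to $U$ by ζ.

*A body step.* By induction the new body has the type of the old one, and the same rule applies.

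*An argument step.* Let $T=I.T_1$ and $T'=I'.T_1$, with arguments $V\to V'$. The term $V$ is typable, and by induction every type of $V$ is a type of $V'$.

- For an application we reapply appl.
- For an annotation, conv gives $E\vdash T_1:V'$, and we reapply cast.
- For a binder we move the typing of $T_1$ from $E.I$ to $F=E.I'$ by replacement with $S=x$, and reapply the rule. If $I=\delta x{\leftarrow}V$, then (a) holds by def and the induction hypothesis, and (b) holds because $F\vdash x\to V'\approx V$. If $I=\lambda x{:}V$, then decl gives $F\vdash x:V'$, and conv gives (a).

In all three cases the new type is $U$ with one occurrence of $V$ replaced by $V'$, so it is convertible to $U$. ∎

**Theorem 7 (decidability).** *The following problems are solved by algorithms that use $g$ as a subroutine.*

1. (conversion) *Decide whether two terms typable in $E$ are convertible in $E$.*
2. (type inference) *Given $E$ and $T$, find a type of $T$ in $E$ or report that none exists.*

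*Proof.* For Clause (1), compute the two normal forms and compare them. This is justified by Theorems 4(2) and 2(3).

For Clause (2) we recurse on the size of $(E,T)$. A sort is typed directly, and an unbound variable is untypable. For a bound variable we recurse on the argument of its binder, in the part of $E$ before that binder. For $I.T_1$ we recurse on the argument $V$ in $E$ and on $T_1$ in $E.I$. If a recursive call fails, then $T$ is untypable by generation. Otherwise variables and binders are typed by their rules.

In the two remaining cases, let $W$ and $U$ be the types found for $V$ and $T_1$. Both are typable by correctness.

By generation and uniqueness, $\langle V\rangle.T_1$ is typable exactly when $U\approx V$. Clause (1) decides this, and the type is then $\langle W\rangle.V$.

For $(V).T_1$, compute the normal form $N$ of $U$, which is typable by Theorem 6. Test whether $N=\lambda x{:}W'.U'$ with $W'\approx W$; Clause (1) applies because $W'$ is typable by generation. If the test succeeds, conv and appl give the type $(V).N$. Conversely, if $(V).T_1$ is typable, then $V$ has a type $W_0$ and $T_1$ has a type $\lambda x{:}W_0.U_0$. By uniqueness and confluence, $W_0\approx W$ and $N$ is a reduct of $\lambda x{:}W_0.U_0$. So the test succeeds by Theorem 2(4). ∎

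This completes the proof of the Main Theorem. Type checking is decidable as well, since $E\vdash T:U$ holds exactly when $\langle U\rangle.T$ is typable in $E$.

### 3.4 An Example

Let $s=*_0$ and $r=*_{g(0)}$. The following reduction of a typed term, in the empty environment, uses all five schemes.

$$\begin{array}{llr}
&\text{term}&\text{weight}\\ \hline
&(s).\delta y{\leftarrow}r.\lambda x{:}y.\langle y\rangle.x&15\\
\to_\upsilon&\delta y{\leftarrow}r.(s).\lambda x{:}y.\langle y\rangle.x&14\\
\to_\beta&\delta y{\leftarrow}r.\delta x{\leftarrow}s.\langle y\rangle.x&6\\
\to_\tau&\delta y{\leftarrow}r.\delta x{\leftarrow}s.x&4\\
\to_\delta&\delta y{\leftarrow}r.\delta x{\leftarrow}s.s&3\\
\to_\zeta&\delta y{\leftarrow}r.s&2\\
\to_\zeta&s&1
\end{array}$$

## 4. Conclusions and Future Work

Given confluence, the strong normalization of λδ rests on one table (Definition 7) and three inductions (Theorems 3(1), 3(2) and 4(1)). The proof also bounds the length of reductions. It covers two further normalization results of [Guidi 2009].

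- **Terms with an arity.** Guidi proves that every term with an arity in his sense is strongly normalizing, even if it is untypable. His arities are simple types over a set of nodes, and his successor operation and level equality affect only the nodes. Replace every node by $o$. An induction on his arity judgement shows that the result is the arity of the term under $\Gamma_E$. So Theorem 4(2) applies.

- **The exclusion binder.** The extension χλδ has a binder $\chi x$ with its own ζ- and υ-steps. Its typing rule derives $E\vdash\chi x.T:\chi x.U$ from $E.\chi x\vdash T:U$. Replacing $\chi x$ by $\delta x{\leftarrow}*_0$ sends steps to steps and typing derivations to typing derivations. So the typed terms of χλδ are strongly normalizing.

We have not treated the rest of the theory of χλδ, or the big tree theorem for the revised calculi. Unlike Guidi's proofs, ours have not been checked by machine, and a formalization would be a natural next step.

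## Appendix A. Agreement with Parallel Reduction

Guidi [2009] presents reduction as follows.

**Definition 9 (the original reduction).** The relation $\Rightarrow$ is the least reflexive relation, compatible with the four constructors, such that $V\Rightarrow V'$, $W\Rightarrow W'$ and $T\Rightarrow T'$ imply
$$(V).\lambda x{:}W.T\Rightarrow\delta x{\leftarrow}V'.T',\qquad (V).\delta x{\leftarrow}W.T\Rightarrow\delta x{\leftarrow}W'.(V').T',\qquad \langle V\rangle.T\Rightarrow T',$$
$$\delta x{\leftarrow}V.T\Rightarrow T'\ \text{ if }x\notin\mathrm{FV}(T),\qquad\qquad \delta x{\leftarrow}V.T\Rightarrow\delta x{\leftarrow}V'.T''.$$
Here $T''$ is $T'$ with one or more free occurrences of $x$ replaced by $V'$.

A *parallel step in $E$* is a $\Rightarrow$-step, optionally followed by the replacement of one or more free occurrences of $x$ by $V$, for one entry $\delta x{\leftarrow}V$ of $E$.

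**Theorem 8 (agreement).** *The transitive closure of the parallel steps in $E$ is the relation $\to^*$ in $E$.*

*Proof.* Parallel steps include the identity. A step of Definition 2 that contracts a β-, ζ-, τ- or υ-redex is a $\Rightarrow$-step, by the corresponding rule with reflexive premises and by compatibility. A δ-step uses either an abbreviation of the term that encloses the occurrence, or an entry of $E$. In the first case we use the last displayed rule at that abbreviation. In the second case we use the optional replacement.

Conversely, an induction on $T\Rightarrow T'$ shows that $E\vdash T\to^*T'$ for every $E$. For ζ and τ, contract the root and then reduce the body. For the other rules, reduce the components first. Then perform the β- or υ-step, if there is one, or one δ-step for each replaced occurrence. The optional replacement is also a sequence of δ-steps. ∎

Thus the two presentations have the same reducts, the same conversion and the same typing judgement.

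Finally, Guidi defines strong normalization inductively: $T$ is strongly normalizing if every reduct of $T$ other than $T$ is. When $T$ has an arity under $\Gamma_E$, each such reduct has the same arity and a smaller weight. So the inductive form of strong normalization follows by induction on $w_E(T)$.

## References

Barrett, C., Heijltjes, W., and McCusker, G. 2023. The Functional Machine Calculus II: Semantics. In *CSL 2023*, LIPIcs 252. arXiv:2211.13140.

de Vrijer, R. 1987. Exactly estimating functionals and strong normalization. *Indagationes Mathematicae (Proceedings)* 90, 479–493.

Fuhs, C. and Kop, C. 2012. Polynomial interpretations for higher-order rewriting. In *RTA 2012*. arXiv:1203.5754.

Gandy, R. O. 1980. Proofs of strong normalization. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*. Academic Press, 457–477.

Guerrini, S. 2017. Linear β-reduction. arXiv:1701.04918.

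Guidi, F. 2009. The formal system λδ. *ACM Transactions on Computational Logic* 11, 1, Article 5. arXiv:cs/0611040.

Guidi, F. 2014. Extending the applicability condition in the formal system λδ. arXiv:1411.0154.

Guidi, F. 2019. A formal system for the universal quantification of schematic variables. arXiv:1911.12749.

Nederpelt, R. P. 1973. *Strong Normalization in a Typed Lambda Calculus with Lambda Structured Types*. Ph.D. thesis, Eindhoven University of Technology.

Severi, P. and Poll, E. 1993. *Pure Type Systems with Definitions*. Computing Science Notes 93/24, Eindhoven University of Technology.

Takahashi, M. 1995. Parallel reductions in λ-calculus. *Information and Computation* 118, 120–127.

van de Pol, J. 1996. *Termination of Higher-order Rewrite Systems*. Ph.D. thesis, Utrecht University.

van de Pol, J. and Schwichtenberg, H. 1995. Strict functionals for termination proofs. In *TLCA 1995*, LNCS 902, 350–364.
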